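\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\un}{{\mathbb I}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{A Commutator Proof of Thermalization\\ for Fermionic Quantum Walkers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
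Hamza and Joye proved that fermionic quantum walkers on a finite sample, in contact with an uncorrelated reservoir of density $\sigma$, thermalize under a spectral hypothesis: their one- and two-body reduced density matrices tend to $\sigma\un$ and $\sigma^2\un$. We give a short proof in which no time dependent correlation function is computed. One commutator estimate shows that every observable of the sample, evolved and averaged over the reservoir, approaches a multiple of the identity. Conservation of the number of particles then identifies the multiple. The argument gives convergence of the whole state of the sample for every initial state, with an explicit bound in trace norm.
\end{abstract}

\section{Introduction}

A quantum walk describes a particle moving on a graph in discrete time. When many such particles obey Fermi statistics and are exchanged with an infinite reservoir, one expects them to forget their initial state and to adopt the density of the reservoir. Hamza and Joye \cite{HJ} introduced a model in which this can be proven. Their main result, Corollaries 4.4 and 4.9 in \cite{HJ}, concerns a reservoir of density $\sigma$ without correlations and an arbitrary free dynamics in the sample. It states that if a certain one particle contraction $\M$ has no eigenvalue of modulus one, then the one- and two-body reduced density matrices converge to $\sigma\un$ and $\sigma^2\un$, whatever the initial state.

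The proofs we know of follow products of creation and annihilation operators in time. In \cite{HJ}, a recursion is derived for each of the two matrices by sorting terms according to their indices, and its fixed point is then determined. Raqu\'epas \cite{R} allows for correlated reservoirs: he expands the evolved monomials over the past interactions and evaluates their limits in the quasifree state of the reservoir. Andr\'eys, Joye and Raqu\'epas \cite{AJR} organize this computation by means of one particle wave operators. For finite Hamiltonian baths, \'Cwikli\'nski \cite{C} recently bounded the trace distance to equilibrium by reducing the dynamics to beam splitters and comparing it with a complete swap. The last three works deal with even initial states.

Our point is that thermalization can be proven without solving or decomposing the many body dynamics. We ask only how far an evolved observable is from commuting with the generators of the sample algebra. In such a commutator, the evolution can be moved from the observable to the generator. The generator then escapes into the reservoir, where it commutes with the observable, up to a remainder of size $\|\M^t\|$. Since only scalars commute with all generators, all initial states end up giving the same expectations. One initial state is stationary because particles are conserved, so it is the limit. The observable is never expanded in monomials, and its degree and parity play no role. We need no recursion, Wick expansion, wave operator or Markov property.

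The tools have a history. Commutators with generators serve to prove ergodicity of quantum Markov semigroups, see \cite{MZ, CM}, and the average over Majorana operators that we use appears for fermionic Lindbladians in \cite{SMBB, MRSCT}. The picture of a small system escaping into a chain is that of K\"ummerer and Maassen \cite{KM}. Reading the stationary state off a conservation law is familiar from collision models \cite{BG}, and is done in \cite{C} too. Lemma \ref{one} combines the classical Klein transformation, see \cite{D}, with an anticommutator computed in \cite{R}, and Lemma \ref{cyc} is the eigenvector test of control theory. What we add is the direct estimate (\ref{key}) on the unitary dynamics, and the observation that the theorem follows from it.

The rest of this section recalls the model and proves two one particle lemmas. Section \ref{main} contains the thermalization result, Theorem \ref{therm}, whose proof uses Lemma \ref{one} only. The later sections are not needed for it. They recover the statements that accompany it in \cite{HJ}: the formulas at finite times and the limit for correlated reservoirs in Section \ref{finite}, and the application to coined walks in Section \ref{walks}.

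\subsection{Notation}

Let $\cH_r=\ell^2(\Z)$ and $\cH_s=\C^d$, with canonical bases $\{\Psi_j\}_{j\in\Z}$ and $\{e_0,\dots,e_{d-1}\}$. Scalar products are linear on the right. The creation operators on the fermionic Fock spaces $\cF_-(\cH_r)$ and $\cF_-(\cH_s)$ are $b^*(g)$ and $a^*(f)$, and we set $b_j=b(\Psi_j)$, $a_j=a(e_j)$. They generate $C^*$ algebras $\cB$ and $\cA$, and $\cA$ consists of all operators on $\cF_-(\cH_s)$. The number operators are $N_r$ and $N_s$.

The coupled system lives on $\cF_-(\cH_r)\otimes\cF_-(\cH_s)$, and we drop tensor products with the identity. Thus each family satisfies the canonical anticommutation relations (CAR), while the $a$'s commute with the $b$'s. The trace norm is denoted by $\|\cdot\|_1$.

\subsection{The Dynamics}

Let $S\Psi_j=\Psi_{j-1}$, let $W$ be any unitary operator on $\cH_s$, and let $\alpha\in\R$. With $\Gamma$ denoting second quantization, one time step is given by
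\begin{equation}
U=\big(\Gamma(S)\otimes\Gamma(W)\big)K,\qquad K=e^{-i\alpha G},\qquad G=b_0^*a_0+b_0a_0^*.
\end{equation}
Observables $Y\in\cB\otimes\cA$ evolve by $\tau^t(Y)=U^{*t}YU^t$. The contraction on $\cH_s$ mentioned above is
\begin{equation}
\M=W\big(\un+(\cos\alpha-1)|e_0\ket\bra e_0|\big),
\end{equation}
and the spectral hypothesis of \cite{HJ} reads
\begin{equation}\label{sp}
\M \mbox{ has no eigenvalue of modulus one.}\tag{Sp}
\end{equation}
Under (\ref{sp}) the spectral radius of $\M$ is less than one, so $\|\M^t\|\to0$ exponentially fast.

\subsection{The initial state}

The reservoir starts in the gauge-invariant quasifree state
\begin{equation}\label{qf}
\omega_\Sigma\big(b^*(g_1)\cdots b^*(g_p)\,b(g'_q)\cdots b(g'_1)\big)=\delta_{pq}\det\big(\bra g'_i|\Sigma g_j\ket\big),
\end{equation}
where $0\leq\Sigma\leq\un$ and $\bra\Psi_j|\Sigma\Psi_k\ket=\sigma(k-j)$. It is uncorrelated when $\Sigma=\sigma\un$ with $\sigma\in[0,1]$. The state $\omega_\Sigma$ is shift invariant. It vanishes on odd monomials, so it is also even:
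\begin{equation}\label{even}
\omega_\Sigma(ZBZ)=\omega_\Sigma(B)\quad\mbox{for all }B\in\cB,\qquad\mbox{where } Z=(-1)^{N_r}.
\end{equation}

The sample starts in an arbitrary state $\rho$, which we identify with its density matrix. At time $t\in\N$ its state is $\rho_t(A)=(\omega_\Sigma\otimes\rho)(\tau^t(A))$, $A\in\cA$. The $p$-body reduced density matrix of $\rho$ is the operator on $\cH_s^{\wedge p}$ defined by
\begin{equation}
\bra f_1\wedge\dots\wedge f_p|\rho^{(p)}h_1\wedge\dots\wedge h_p\ket=\rho\big(a^*(h_1)\cdots a^*(h_p)\,a(f_p)\cdots a(f_1)\big),
\end{equation}
and likewise for $\rho_t^{(p)}$. Here $f_1\wedge\dots\wedge f_p=\sqrt{p!}\;\cP f_1\otimes\dots\otimes f_p$, with $\cP$ the orthogonal projection onto antisymmetric tensors.

\subsection{General properties}

Once multiplied by the parity $Z$ of the reservoir, creation operators evolve linearly. For $h=g\oplus f$ in $\cH=\cH_r\oplus\cH_s$, set
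\begin{equation}
c^*(h)=\big(b^*(g)+a^*(f)\big)Z,\qquad c(h)=\big(c^*(h)\big)^*.
\end{equation}

\begin{lem}\label{one}
There is a unitary operator $V$ on $\cH$ such that $Uc^*(h)U^*=c^*(Vh)$ for all $h\in\cH$, and $V^tf-\M^tf\in\cH_r$ for all $f\in\cH_s$ and $t\in\N$.
\end{lem}

\begin{proof}
Let $J=|\Psi_0\ket\bra e_0|+|e_0\ket\bra\Psi_0|$. Since $ZG=-GZ$, the CAR give
\[
[G,c^*(h)]=\{G,\,b^*(g)+a^*(f)\}\,Z=\big(\bra\Psi_0|g\ket a_0^*+\bra e_0|f\ket b_0^*\big)Z=c^*(Jh).
\]
Exponentiating, $Kc^*(h)K^*=c^*(e^{-i\alpha J}h)$. As $Z$ commutes with $\Gamma(S)$, the first claim holds with $V=(S\oplus W)e^{-i\alpha J}$. Moreover,
\[
Vf=\M f-i\sin\alpha\,\bra e_0|f\ket\Psi_{-1}\quad (f\in\cH_s),\qquad V\Psi_j=\Psi_{j-1}\quad(j\neq0).
\]
By induction, $V^tf-\M^tf$ is a linear combination of $\Psi_{-1},\dots,\Psi_{-t}$.
\end{proof}

The next lemma tells when (\ref{sp}) holds. It replaces the resolvent analysis of \cite[Lemma 4.11]{HJ}.

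\begin{lem}\label{cyc}
Hypothesis (\ref{sp}) holds if and only if $\sin\alpha\neq0$ and $e_0$ is cyclic for $W$.
\end{lem}

\begin{proof}
We have $\|\M f\|^2=\|f\|^2-\sin^2\alpha\,|\bra e_0|f\ket|^2$, and $\M=W$ on $e_0^\perp$. If $\sin\alpha=0$, then $\M$ is unitary. Otherwise, the eigenvectors of $\M$ with eigenvalue of modulus one are exactly the eigenvectors of $W$ orthogonal to $e_0$. Such a vector exists if and only if the $W$-invariant subspace $\{W^ke_0:k\in\N\}^\perp$ is not zero.
\end{proof}

\section{Thermalization in the Sample}\label{main}

Let $\gamma=\sigma^{N_s}(1-\sigma)^{d-N_s}$, with the convention $0^0=1$. In this state the sites of the sample are occupied independently, each with probability $\sigma$. Hence, for increasing indices,
\begin{equation}\label{bern}
\gamma(a_{j_1}^*\cdots a_{j_p}^*a_{k_q}\cdots a_{k_1})=
\begin{cases}\sigma^p&\mbox{if }(j_1,\dots,j_p)=(k_1,\dots,k_q),\\ 0&\mbox{otherwise.}\end{cases}
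\end{equation}

\begin{thm}\label{therm}
Let $\Sigma=\sigma\un$, $0\leq\sigma\leq1$. For all $W$ and $\alpha$, all initial states $\rho$ and all $t\in\N$,
\begin{equation}\label{bound}
\|\rho_t-\gamma\|_1\leq 4d\,\|\M^t\|.
\end{equation}
In particular, under (\ref{sp}), $\rho_t$ tends to $\gamma$ exponentially fast, and
\begin{equation}\label{limit}
\lim_{t\to\infty}\rho_t^{(p)}=\sigma^p\,\un_{\cH_s^{\wedge p}},\qquad 1\leq p\leq d.
\end{equation}
\end{thm}

\begin{rems}
i) The cases $p=1,2$ of (\ref{limit}) are Corollaries 4.4 and 4.9 of \cite{HJ}.\\
ii) The initial state need not be even, and the values $\sigma=0,1$ are allowed.\\
iii) The bound is not meant to be optimal. For even states, the longer argument of \cite{C} gives, in its setting, a bound quadratic in the analogue of $\M^t$.
\end{rems}

We first show that the sample forgets its initial state. The only property of the reservoir state used here is (\ref{even}).

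\begin{prop}\label{forget}
For any $\Sigma$ and any two initial states $\rho,\rho'$, we have $\|\rho_t-\rho'_t\|_1\leq4d\,\|\M^t\|$.
\end{prop}

\begin{proof}
Fix $A\in\cA$ with $\|A\|\leq1$, and let $A_t=(\omega_\Sigma\otimes\mathrm{id})(\tau^t(A))\in\cA$, so that $\rho_t(A)=\rho(A_t)$. We show that $A_t$ is close to a scalar.

Set $\varphi(h)=c^*(h)+c(h)$. For $g\in\cH_r$, the operator $\varphi(g)$ acts on the reservoir alone, so it commutes with $A$. For $f\in\cH_s$, we have $\varphi(f)=Z\otimes\xi(f)$, where $\xi(f)=a^*(f)+a(f)$ is self-adjoint with square $\|f\|^2$. Lemma \ref{one} therefore gives
\begin{equation}\label{key}
\big\|[\varphi(f),\tau^t(A)]\big\|=\big\|[\varphi(V^tf),A]\big\|=\big\|[\varphi(\M^tf),A]\big\|\leq2\|\M^tf\|.
\end{equation}
If $\|f\|=1$, then $\varphi(f)$ is a self-adjoint unitary, so $\varphi(f)\tau^t(A)\varphi(f)-\tau^t(A)$ has norm at most $2\|\M^t\|$. We apply the contraction $\omega_\Sigma\otimes\mathrm{id}$ to this difference. The factors $Z$ disappear by (\ref{even}), and we get
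\begin{equation}\label{flip}
\|\xi(f)A_t\,\xi(f)-A_t\|\leq2\|\M^t\|.
\end{equation}

Denote the operators $\xi(e_j)$, $\xi(ie_j)$ by $\xi_1,\dots,\xi_{2d}$. They are anticommuting self-adjoint unitaries which generate $\cA$. For $I\subset\{1,\dots,2d\}$, let $\xi_I$ be the ordered product of the $\xi_k$ with $k\in I$, and consider the average
\[
\bar A_t=2^{-2d}\sum_I\xi_IA_t\,\xi_I^*.
\]
Conjugation by $\xi_k$ permutes the terms, since $\xi_k\xi_I=\pm\xi_{I\triangle\{k\}}$. Thus $\bar A_t$ commutes with $\cA$, and is a scalar. By (\ref{flip}) and the triangle inequality, $\|\xi_IA_t\xi_I^*-A_t\|\leq2|I|\,\|\M^t\|$. The mean value of $|I|$ is $d$, so $\|A_t-\bar A_t\|\leq2d\,\|\M^t\|$. Finally,
\[
|\rho_t(A)-\rho_t'(A)|=|(\rho-\rho')(A_t-\bar A_t)|\leq4d\,\|\M^t\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{therm}]
We check that $\omega_{\sigma\un}\otimes\gamma$ is invariant under $\tau$. It is invariant under the free dynamics, because $\omega_{\sigma\un}$ is shift invariant and $\gamma$ is a function of $N_s$. For the coupling, restrict the state to the matrix algebra generated by the sample and by $L$ sites of the reservoir, including site $0$. Comparing (\ref{qf}) with (\ref{bern}), we see that its density matrix is
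\[
\sigma^{N}(1-\sigma)^{L+d-N},
\]
where $N$ counts the particles on these $L+d$ sites. The operator $K$ belongs to this algebra and commutes with $N$, so it preserves the restricted state. The union of these algebras is dense in $\cB\otimes\cA$, which proves the invariance.

Hence $\rho'=\gamma$ satisfies $\rho'_t=\gamma$ for all $t$, and Proposition \ref{forget} gives (\ref{bound}). Since $\gamma^{(p)}=\sigma^p\un$ by (\ref{bern}), the limit (\ref{limit}) follows.
\end{proof}

\section{Finite Times and Correlated Reservoirs}\label{finite}

Although we did not need them, the exact values of the reduced density matrices also follow from Lemma \ref{one}. The computation is the usual one for quasifree maps, see \cite{DFP, R, AJR}. Let
\begin{equation}\label{Bt}
v=\sin\alpha\,We_0,\qquad \B_t=\sum_{m,n=0}^{t-1}\sigma(m-n)\,\M^m|v\ket\bra v|\M^{*n},
\end{equation}
and note that $|v\ket\bra v|=\un-\M\M^*$. Operators given on a subspace are extended by zero on its orthogonal complement, and $\rho^{(0)}=1$.

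\begin{prop}\label{exact}
For all $\Sigma$, $\rho$, $t\in\N$ and $1\leq p\leq d$,
\begin{equation}\label{pbody}
\rho_t^{(p)}=\sum_{k=0}^p\binom pk\,\cP\Big(\big((\M^t)^{\otimes k}\rho^{(k)}(\M^{*t})^{\otimes k}\big)\otimes\B_t^{\otimes(p-k)}\Big)\cP.
\end{equation}
\end{prop}

\begin{proof}
Let $R=\sum_k\binom pk\rho^{(k)}\otimes\Sigma^{\otimes(p-k)}$ on $\cH^{\otimes p}$. We claim that for all $f_i,h_i\in\cH$,
\begin{equation}\label{R}
(\omega_\Sigma\otimes\rho)\big(c^*(h_1)\cdots c^*(h_p)\,c(f_p)\cdots c(f_1)\big)=\bra f_1\wedge\dots\wedge f_p|R\,h_1\wedge\dots\wedge h_p\ket.
\end{equation}
The monomial contains $2p$ factors $Z$, so it belongs to $\cB\otimes\cA$. The operators $c^*(h)$ anticommute with one another. By multilinearity and antisymmetry, we may thus assume that $f_1,\dots,f_k$ and $h_1,\dots,h_l$ lie in $\cH_s$ and the other vectors in $\cH_r$. If $k\neq l$, both sides vanish. If $k=l$, the factors $Z$ cancel from the middle outwards, and the left side equals
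\[
\bra f_1\wedge\dots\wedge f_k|\rho^{(k)}h_1\wedge\dots\wedge h_k\ket\,\det\big(\bra f_i|\Sigma h_j\ket\big)_{i,j>k}.
\]
On the right, only the $k$-th term of $R$ and the permutations preserving $\{1,\dots,k\}$ contribute. They give the same expression times $\binom pk k!(p-k)!/p!=1$. This proves (\ref{R}).

For vectors in $\cH_s$, the monomial in (\ref{R}) is $a^*(h_1)\cdots a(f_1)$, and $\tau^t$ acts on it by applying $V^{*t}$ to the argument of each $c^*$ and $c$. With $\Pi$ the projection of $\cH$ onto $\cH_s$, we obtain
\[
\rho_t^{(p)}=\cP\,(\Pi V^t)^{\otimes p}\,R\,(V^{*t}\Pi)^{\otimes p}\,\cP.
\]
Now $\Pi V^t=\M^t$ on $\cH_s$. Since $V\Psi_0=\cos\alpha\,\Psi_{-1}-iv$, the vector $\Pi V^t\Psi_j$ equals $-i\M^{t-1-j}v$ if $0\leq j<t$, and zero otherwise. Hence $\Pi V^t\Sigma V^{*t}\Pi=\B_t$, and (\ref{pbody}) follows.
\end{proof}

In the uncorrelated case we recover Theorems 4.2 and 4.7 of \cite{HJ}.

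\begin{cor}\label{rec}
Let $\Sigma=\sigma\un$, $\B=\sigma|v\ket\bra v|$ and $\M_0=W(\un-|e_0\ket\bra e_0|)$. Then
\begin{align*}
\rho^{(1)}_{t+1}&=\M\rho_t^{(1)}\M^*+\B,\\
\rho^{(2)}_{t+1}&=\M^{\otimes2}\rho_t^{(2)}(\M^*)^{\otimes2}+2\,\cP\big(\B\otimes\M_0\rho_t^{(1)}\M_0^*\big)\cP.
\end{align*}
\end{cor}

\begin{rem}\label{nec}
The one-body matrices issued from the full and from the empty sample differ by $\M^t\M^{*t}$. Hence (\ref{sp}) is also necessary for all initial states to thermalize.
\end{rem}

\begin{proof}
Insert $\B_{t+1}=\M\B_t\M^*+\B$ in (\ref{pbody}). For $p=1$ this is the first equation. For $p=2$, using $\cP(X\otimes Y)\cP=\cP(Y\otimes X)\cP$, we get
\[
\rho^{(2)}_{t+1}-\M^{\otimes2}\rho_t^{(2)}(\M^*)^{\otimes2}=\cP\big(2\,\B\otimes\M\rho_t^{(1)}\M^*+\B\otimes\B\big)\cP.
\]
Both $\B$ and $\M-\M_0$ have range in $\C We_0$, and $\cP(We_0\otimes We_0)=0$. So the term $\B\otimes\B$ drops out, and $\M$ may be replaced by $\M_0$ on the right side.
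\end{proof}

Since Proposition \ref{forget} holds for all $\Sigma$, correlated reservoirs require little more.

\begin{cor}
Assume (\ref{sp}). For all $\Sigma$ and $\rho$, the state $\rho_t$ converges to the gauge-invariant quasifree state with density
\[
\B_\infty=\sigma(0)\un+\sum_{l\geq1}\big(\sigma(l)\M^l+\sigma(-l)\M^{*l}\big).
\]
\end{cor}

\begin{rems}
i) For even $\rho$ and summable $\sigma(\cdot)$, this result is due to Raqu\'epas \cite{R}.\\
ii) If $We_j=e_{j-1}$ with indices modulo $d$, and $\sin\alpha\neq0$, then (\ref{sp}) holds by Lemma \ref{cyc}. The element $\bra e_j|\M^le_k\ket$ equals $\cos^u\alpha$ if $l=k-j+ud$ with $u\in\N$, and zero otherwise. Thus $\bra e_j|\B_\infty e_k\ket=\sum_{u\in\Z}\cos^{|u|}(\alpha)\,\sigma(k-j+ud)$, which is the limit found in \cite[Theorems 2.4 and 2.10]{HJ}.
\end{rems}

\begin{proof}
By Proposition \ref{forget} we may take for $\rho$ the vacuum state. The gauge transformations $a\mapsto e^{i\theta}a$, $b\mapsto e^{i\theta}b$ commute with $\tau$ and preserve $\omega_\Sigma\otimes\rho$, so $\rho_t$ is gauge-invariant. By (\ref{pbody}), $\rho_t^{(p)}=\cP\,\B_t^{\otimes p}\,\cP$ for all $p$, so $\rho_t$ is quasifree with density $\B_t$. As $|\sigma(l)|\leq1$ and $\|\M^n\|$ decays exponentially, the double series in (\ref{Bt}) converges absolutely as $t\to\infty$. We sum it at fixed $m-n$, using the telescoping identity $\sum_{n\geq0}\M^n|v\ket\bra v|\M^{*n}=\un$, and obtain $\B_\infty$.
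\end{proof}

\section{Application to Coined Walks}\label{walks}

Let $C_x\in U(2)$, $x\in\Z/n\Z$, be coin matrices. The coined walk acts on functions $\psi=(\psi_+,\psi_-):\Z/n\Z\to\C^2$ by
\begin{equation}\label{walk}
(W\psi)_\pm(x\pm1)=\big(C_x\psi(x)\big)_\pm.
\end{equation}
We write $|\pm,x\ket$ for the canonical basis and $F=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Two samples are considered in \cite{HJ}. With periodic boundary conditions, $\cH_s$ is the whole space and $e_0=|+,0\ket$. With Dirichlet boundary conditions, $C_0=C_{n-1}=F$, the space $\cH_s$ is the invariant subspace $\{\psi_+(0)=\psi_-(n-1)=0\}$, and $e_0=|-,0\ket$.

\begin{cor}
Let $\Sigma=\sigma\un$ and $\sin\alpha\neq0$. Then $\rho_t\to\gamma$ for every initial state in the following cases:\\
i) for periodic boundary conditions, when the coins lie in a certain open dense subset of $U(2)^n$ of full Haar measure;\\
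ii) for Dirichlet boundary conditions, when $C_1,\dots,C_{n-2}$ have nonzero diagonal entries.
\end{cor}

\begin{rem}
In the periodic case it is not enough that all entries of the coins be nonzero, as is suggested in \cite[Remarks 4.12]{HJ}. Let $n\geq3$ and let every coin be the real rotation by $\theta\in(0,\pi/2)$. The Fourier block of $W$ at momentum $k$ has determinant $1$ and trace $2\cos\theta\cos k$. The momenta $\pm2\pi/n$ thus give the same eigenvalues, so $W$ has no cyclic vector. By Lemma \ref{cyc} and Remark \ref{nec}, some initial state does not thermalize.
\end{rem}

\begin{proof}
By Theorem \ref{therm} and Lemma \ref{cyc}, it suffices to show that $e_0$ is cyclic.

i) The function $\det(e_0,We_0,\dots,W^{2n-1}e_0)$ is real analytic on the connected manifold $U(2)^n$. It is not zero when $C_0=F$ and all other coins equal $\un$, because $W$ then permutes the $2n$ basis vectors in a single cycle. Its zero set is therefore closed, nowhere dense and of measure zero.

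ii) Let $W\psi=\lambda\psi$ with $|\lambda|=1$ and $\psi\perp e_0$, so that $\psi(0)=0$. If $\psi(x-1)=0$, then (\ref{walk}) gives $\psi_+(x)=0$ and $(C_x\psi(x))_-=0$. For $1\leq x\leq n-2$ this forces $\psi_-(x)=0$, while $\psi_-(n-1)=0$ by definition of $\cH_s$. By induction $\psi=0$. No eigenvector of $W$ is thus orthogonal to $e_0$, and $e_0$ is cyclic.
\end{proof}

\end{document}
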